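# Poisson's formula on spacetimes of bounded curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Wang's representation formula for tensorial wave equations in 2+1 dimensions holds within the injectivity radius, and it contains error integrals involving the unknown solution. We prove that these can be absorbed into a kernel controlled by the curvature alone. If the curvature is bounded by $K$ and $K\tau^2$ is small, then up to time $\tau$ the exact kernel equals Poisson's kernel times $I+O(K\tau^2)$. This holds pointwise and uniformly up to the light cone. The constants involve neither derivatives of the curvature nor the injectivity radius, and the order $K\tau^2$ is sharp.

## 1. Introduction

Let $(M,g)$ be a smooth time-oriented spacetime of signature $(-++)$. Let $E$ be a real vector bundle of rank $N$ with connection $D$, and let $V$ be a smooth endomorphism of $E$. We study
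$$P\phi:=g^{\alpha\beta}D_\alpha D_\beta\phi+V\phi=F .$$

### Known results

For tensor bundles and $V=0$, Wang [W] obtained a formula for $\phi(p)$ by descent from the Kirchhoff–Sobolev formula of Klainerman and Rodnianski [KR]; see also [Sh]. It holds within the causal injectivity radius. Its right side contains spacetime integrals $\mathcal I_2,\mathcal I_3$ of $D\phi$ and $\phi$. The coefficients of $\mathcal I_2$ include derivatives of the amplitude, whose transport equations involve derivatives of the curvature.

Hadamard's fundamental solution [H, BGP] gives an exact formula, but the estimates from its construction use derivatives of the curvature. Romanov [Ro] treats coefficients of high finite smoothness. For smooth metrics beyond normal neighbourhoods, see [CN, HD].

With only two bounded derivatives, the following are known.

- Strichartz estimates hold for $C^{1,1}$ metrics (Smith [S1], Tataru [T]).
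- They also hold for time-independent metrics of bounded curvature (Chen and Smith [CS]). The pointwise bounds in [CS] concern frequency-localized kernels of a smoothed operator.
- Sharp $L^p$ estimates, $1<p<\infty$, hold for time-independent $C^{1,1}$ coefficients (Hassell and Rozendaal [HR]).
- Propagation of singularities gains one derivative over the background regularity (Smith [S2], Rozendaal [R]; see also [SS]).

These results do not bound the exact kernel pointwise, even away from the light cone. The kernel just fails to be in $L^2$ on time slices, and $H^1(\mathbb R^2)\not\subset L^\infty$. To my knowledge, no pointwise bound was known at this regularity, even for scalar equations with time-independent coefficients.

### Results

Fix $p\in M$, a basis of $E_p$, and an orthonormal frame at $p$ whose timelike vector is past-directed. Write $X=(X^0,X')\in T_pM=\mathbb R^3$, let $|X|$ be the Euclidean norm, and set
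$$\mathcal C=\{X^0\ge|X'|\},\qquad \rho=\sqrt{(X^0)^2-|X'|^2},\qquad S=X^\alpha\partial_\alpha .$$
We pull everything back by $\exp_p$, which need not be injective. We extend the frames by parallel transport along rays and call them the *radial frames*.

The first statement defines the kernel. It is Hadamard's construction lifted to $T_pM$, and I claim no essential novelty for it. Its hypothesis holds throughout the range of Wang's theorem.

**Proposition 1.** *Let $\mathbf t$ have timelike gradient and increase to the future. Suppose that every past-directed causal geodesic from $p$ reaches the level $\mathbf t_0<\mathbf t(p)$, with no conjugate point up to and including that level. Let $\mathcal D\subset\mathcal C$ be the union of the corresponding segments and $\Sigma$ the set of their endpoints. Let $n$ be the future unit normal of $\Sigma$, and put $s=g(S,n)$ and $Y=n+S/s$.*

*There is a smooth matrix function $W$ on $\mathcal D$, whose values do not depend on the choice of $\mathbf t,\mathbf t_0$, such that every smooth solution satisfies*
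$$2\pi\phi(p)=-\int_{\mathcal D}\frac{WF}{\rho}\,d\mu_g+\int_\Sigma\Big[W\big(D_{n+Y}\phi+(\operatorname{div}_\Sigma Y-s^{-1})\phi\big)+s^{-1}(SW)\phi\Big]\frac{d\mu_\Sigma}{\rho}. \tag{1}$$
*On $\partial\mathcal C$ one has $W=|\det g|^{-1/4}I$.*

The new results use the following hypothesis.

> **(H)** The map $\exp_p$ is defined on $|X|\le250\tau$. There the components of the curvatures of $g$ and $D$, and of $V$, in the radial frames are bounded by $K$. Moreover $K\tau^2\le c_0$.

Here $c_0>0$ is a small constant depending only on $N$. For Wang's equation, (H) is a bound on the Riemann tensor alone. By the Jacobi equation, (H) makes the pulled-back metric $O(K\tau^2)$-close to the Minkowski metric $g_0$. So Proposition 1 applies with $\mathbf t=-X^0$ and defines $W$ on $\mathcal C\cap\{X^0\le100\tau\}$.

**Theorem 2 (main theorem).** *Under (H), with $C$ depending only on $N$,*
$$|W(X)-I|\le CK(X^0)^2\qquad\text{for all }X\in\mathcal C\text{ with }X^0\le\tau .$$

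In particular, the scalar kernel $W/2\pi\rho$ is positive and lies between $(1\pm CK\tau^2)/2\pi\rho$. The next theorem controls the whole of (1), including the term containing $SW$.

**Theorem 3.** *Assume (H). Let $\Sigma'$ be a smooth graph $X^0=\sigma(X')$ over $|X'|\le10\tau$, with $\sigma(0)=\tau$, $|\nabla\sigma|\le1/10$, and second fundamental form bounded by $\Lambda/\tau$. Let $\mathcal D$ be the part of $\mathcal C$ that it cuts off. Then*
$$|\phi(p)|\le C(N,\Lambda)\Big(\sup_{\Sigma'}\big(|\phi|+\tau|D\phi|\big)+\tau^2\sup_{\mathcal D}|F|\Big).$$

**Corollary 4.** *Let $g$ be a $C^{1,1}$ metric on the ball $B_{300}\subset\mathbb R^{1+2}$, with $g(0)=g_0$ and $|\partial g|+|\partial^2g|\le\varepsilon$, where $\varepsilon$ is small. There is a measurable $\widetilde W$ with $|\widetilde W-1|\le C\varepsilon$ such that*
$$2\pi\phi(0)=-\int_{\mathcal C\cap\{X^0\le1\}}\widetilde W(X)\,(\Box_g\phi)(\exp_0X)\,\frac{dX}{\rho}$$
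*for every smooth $\phi$ vanishing for $t\ge1/2$.*

*Proof.* Mollifications $g_j$ of $g$ satisfy (H) with $\tau=1$ and $K\le C\varepsilon$. Their exponential maps and the functions $\Box_{g_j}\phi$ converge uniformly. Pass to a weak-$*$ limit of $W_j|\det\exp_0^*g_j|^{1/2}$ in (1). ∎

**Sharpness.** On $\mathbb R\times\mathbb S^2$, Proposition 1 gives $W=(X^0/\sin X^0)^{1/2}$ on $\partial\mathcal C$. Hence the order $K(X^0)^2$ is optimal, and a restriction on $K\tau^2$ is necessary.

The supremum of the curvature cannot be replaced by an $L^q$ norm with $q<\infty$. Take $b\in C_c^\infty(\mathbb R)$ with $b(0)=b'(0)=0$ and $b''(0)=-1$, and consider
$$-dt^2+\big(1+\epsilon^2b(y/\epsilon)\big)^2dx^2+dy^2 .$$
As $\epsilon\to0$, these metrics tend to $g_0$ in every $W^{2,q}_{\rm loc}$. Yet along a null geodesic in $\{y=0\}$ we have $W=(X^0/\sin X^0)^{1/2}$, on an interval independent of $\epsilon$.

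### Method

A boost and a dilation, as in the Penrose limit, reduce Theorem 2 to an estimate at the centre of a unit cone. There we need slightly more than the one derivative gained by propagation of singularities. The extra gain comes from two facts. The source produced by the roughness of the metric is concentrated in a thin shell around the light cone. The rays that reach the centre cross this shell transversally.

We use a Morawetz-type multiplier for the first fact, and a version of Alinhac's ghost weight [Al] for the second. Hypotheses like (H) appear in [An, CL].

Throughout, $\lesssim$ allows constants depending on $N$, and
$$\delta=1/2000,\qquad \eta=\delta/100,\qquad r=6/\eta .$$

## 2. Proof of Proposition 1

Work in a star-shaped neighbourhood of the compact set $\mathcal D$ on which $\exp_p$ is nonsingular. Extend $\Sigma$ to an open disc $\Sigma'$ in its level set. This disc is acausal, so its domain of dependence is open and globally hyperbolic [O, Ch. 14].

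That domain contains $\mathcal D$. Indeed, a past-inextendible causal curve starting in $\mathcal D$ cannot leave through $\partial\mathcal C$, which is null by the Gauss lemma. It cannot remain in $\mathcal D$ either, because $\mathbf t$ decreases at a definite rate per unit Euclidean length.

Extend powers of $\rho$ by zero outside $\mathcal C$. Hadamard's transport equations [BGP, §§2.1–2.2] give smooth $U_k$, with $U_0=|\det g|^{-1/4}I$, such that
$$P^*\sum_{k\le l}U_k\rho^{2k-1}=-2\pi\delta_0+(P^*U_l)\rho^{2l-1}.$$
Here the formal adjoint $P^*$ acts on rows. Borel summation in $\rho^2$ gives a smooth $U$ for which $P^*(U/\rho)+2\pi\delta_0$ is smooth and supported in $\mathcal C$.

Remove this error by solving the wave equation. The correction $U'$ is smooth and supported in $\mathcal C$, so it vanishes to infinite order on $\partial\mathcal C$. Therefore $W=U+\rho U'$ is smooth, and $\mathcal G=W/\rho$ satisfies $P^*\mathcal G=-2\pi\delta_0$. By uniqueness, $W(X)$ depends only on $P$ near the causal diamond with tips $0$ and $X$. That diamond lies in every admissible $\mathcal D$ containing $X$.

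Since $\Sigma'$ is transversal to $\partial\mathcal C$, Green's formula holds in the sense of distributions:
$$2\pi\phi(p)=-\int_{\mathcal D}\mathcal GF+\int_{\Sigma'}\big(\mathcal G D_n\phi-(D_n\mathcal G)\phi\big).$$
Now $n=Y-S/s$, the field $Y$ is tangent to $\Sigma'$, and $D_S\mathcal G=(SW-W)/\rho$. Integrating $D_Y$ by parts gives (1). ∎

## 3. Reduction to a dyadic estimate

### Coordinates

We need a quantitative form of the regularization of connections by elliptic gauges; compare Reintjes and Temple [RT].

**Lemma 5.** *Suppose that the components listed in (H) are bounded by a small $\varepsilon$ on $|X|\le110$. Then there are smooth coordinates $z=(t,x)\in B_{100}$, with $z(0)=0$ and $dz-dX=O(\varepsilon)$, and a smooth frame of $E$ differing from the radial one by $I+O(\varepsilon)$, in which the metric and the connection matrix $A$ satisfy*
$$\|g-g_0\|_{W^{2,r}}+\|A\|_{W^{1,r}}\lesssim\varepsilon .$$

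*Proof.* We shrink the ball slightly at each interior estimate. Let $\theta$ be the radial coframe and $\omega$ the connection matrix of $TM\oplus E$. Integrating the structure equations along rays gives $|\theta-dX|+|\omega|\lesssim\varepsilon$. The same equations then give $|d\theta|+|d\omega|\lesssim\varepsilon$.

Consider any coframe with $|\theta-dX|+|d\theta|\lesssim\varepsilon$. Let $e_j$ be its dual frame and $d^*$ the codifferential of the Riemannian metric $\sum(\theta^j)^2$. Two facts follow from their Euclidean versions by an $L^\infty$-small perturbation of the coefficients.

- The Dirichlet problem for $d^*d$ is uniformly solvable in $W^{1,2r}$.
- The system $b\mapsto(e_jb_k-e_kb_j,\ \sum e_jb_j)$ satisfies the interior first-order elliptic estimate in $L^{2r}$ and in $L^r$.

This system gives the components of $db$ and $-d^*b$ for $b=b_j\theta^j$, up to products of $b$ with the structure functions of the frame.

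First solve $d^*(dU+\omega U)=0$ blockwise, with $U=I$ on the boundary. Then $\|U-I\|_{W^{1,2r}}\lesssim\varepsilon$. The form $b=dU+\omega U$ is co-closed, and $db=d\omega\,U-\omega\wedge dU$ is $O(\varepsilon)$ in $L^{2r}$. So its frame components are $O(\varepsilon)$ in $W^{1,2r}$.

Change frames by $U$. The new connection is $\omega'=U^{-1}b$, and the new coframe satisfies $d\theta'=-\omega'\wedge\theta'$. Thus the frame components of $\omega'$ and the new structure functions $c$ are $O(\varepsilon)$ in $W^{1,2r}$.

Next let $z$ be harmonic for $\sum(\theta'^j)^2$, with $z=X$ on the boundary, and subtract $z(0)$. Then $\|z-X\|_{W^{1,2r}}\lesssim\varepsilon$. Write $dz=J\theta'$. The rows of $J-I$ satisfy the first-order system with right side of the form $cJ$. Hence $\|J-I\|_{W^{1,2r}}\lesssim\varepsilon$, and $z$ is a chart with $dz-dX=O(\varepsilon)$.

In this chart $e'_j=J^\alpha_j\partial_\alpha$. Differentiating the system shows that $\partial J$ satisfies it with right side of the form $\partial J\,\partial J+\partial(cJ)$, which is $O(\varepsilon)$ in $L^r$. So $\|J-I\|_{W^{2,r}}\lesssim\varepsilon$. Finally, the matrix $g'$ of $g$ in the new frame satisfies $dg'=\omega'^Tg'+g'\omega'$, so $\|g'-g_0\|_{W^{2,r}}\lesssim\varepsilon$. Both bounds follow. ∎

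### The model operator

In these coordinates, let $L$ be the transpose of $|\det g|^{1/2}P$ with respect to Lebesgue measure. It has the form
$$Lu=\partial_\alpha(\gamma^{\alpha\beta}\partial_\beta u)+\partial_\alpha(B^\alpha u)+Zu,\qquad \gamma=|\det g|^{1/2}g^{-1}=g_0^{-1}+h,$$
$$\|h\|_{W^{2,r}}+\|B\|_{W^{1,r}}+\|Z\|_{L^r}\lesssim\varepsilon. \tag{2}$$
The operator $L^T$ has the same form. Extend $L$ to $\mathbb R^3$ by cutting off $h,B,Z$ outside $B_{50}$. Let $G$ be the forward solution operator of $L$ in the variable $t$. Let $G_0$ be that of $L_0=-\partial_t^2+\Delta$.

Put $\Gamma=(X^0)^2-|X'|^2$, so that $S=-\frac12\nabla\Gamma$. The Christoffel symbols and the curvature are $O(\varepsilon)$. The geodesic and Jacobi equations therefore give, on $B_{20}$,
$$S=z+O(\varepsilon|z|),\qquad g(S,S)=-\Gamma,\qquad \nabla S=g+\Pi,\qquad |\Pi|\lesssim\varepsilon,\qquad \Pi(S,\cdot)=0, \tag{3}$$
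with $\Pi$ symmetric. For $t\le4$, the forward causal cone of $0$ is $\{\Gamma\ge0,\ t\ge0\}$, and it lies in $\{|x|\le2t\}$. The same statements hold for the squared Lorentzian distance from any other point of $B_2$.

Fix a real $\psi\in C_c^\infty$, supported in $\{|x|\le t/2,\ \frac1{100}\le t\le\frac1{50}\}$, with integral one and vanishing first moments. For dyadic $\lambda\ge1$ and a unit vector $e\in\mathbb R^N$, put
$$\psi_\lambda=\lambda^3\psi(\lambda\,\cdot),\qquad f=(\psi_{2\lambda}-\psi_\lambda)e,\qquad \varphi=Gf,\qquad\varphi_0=G_0f .$$

**Proposition 6.** *Assume (2) and (3), with $\varepsilon$ small. If $q=(1,0,0)+O(\varepsilon)$ and $\lambda'\in\{\lambda,2\lambda\}$, then*
$$\Big|\int(\varphi-\varphi_0)(z)\,\psi_{\lambda'}(q-z)\,dz\Big|\lesssim\varepsilon\lambda^{-\delta/5}.$$

This is proved in Sections 4 and 5.

### Proof of Theorem 2, given Proposition 6

Define
$$I(\lambda,\lambda')=\iint\psi_{\lambda'}(q-z)\,(G-G_0)(z,z')\,\psi_\lambda(z')\,dz\,dz'.$$
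Proposition 6 bounds $I(2\lambda,2\lambda)-I(\lambda,2\lambda)$. Applied to $L^T$ in the coordinates $q-z$, it also bounds $I(\lambda,2\lambda)-I(\lambda,\lambda)$. The energy estimate gives $I(1,1)=O(\varepsilon)$.

The kernels are smooth near $(q,0)$, since the construction in Section 2 depends smoothly on the vertex. Summing over dyadic $\lambda$ gives
$$|G(q,0)-G_0(q,0)|\lesssim\varepsilon. \tag{4}$$

Now assume (H), and fix $X_*$ in the interior of $\mathcal C$ with $X_*^0\le\tau$. Put $\rho_*=\rho(X_*)$. The boost taking $(1,0,0)$ to $X_*/\rho_*$ is a symmetric matrix with eigenvalues $b,1,b^{-1}$, where $1\le b\le2X_*^0/\rho_*$. Its eigenvalues on two-vectors are again $b,1,b^{-1}$.

The Riemann tensor is a bilinear form on two-vectors. So its components in the boosted radial frame are $O(Kb^2)$. We keep the frame of $E$ unchanged, even when $E$ is a tensor bundle. The curvature of $D$ then has components $O(Kb)$.

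Replace $g$ by $\rho_*^{-2}g$ and $P$ by $\rho_*^2P$. This leaves $W$ unchanged. In the new normal coordinates $X_*=(1,0,0)$, and the ball of radius $110$ lies in the original ball of radius $220\tau$. Lemma 5 applies with
$$\varepsilon\lesssim Kb^2\rho_*^2\lesssim K(X_*^0)^2 .$$
By uniqueness, $G(\cdot,0)=-W^T/2\pi\rho$ for $t<4$, in the frame of Lemma 5. At $q=z(X_*)$ we have $\rho=1$ and $G_0(q,0)=-I/2\pi+O(\varepsilon)$. Thus (4) gives $W(X_*)=I+O(\varepsilon)$. The bound extends to $\partial\mathcal C$ by continuity. ∎

## 4. Concentration near the light cone

A *slice* is either a plane $t=\text{const}\le4$, or a smooth graph $t=\sigma(x)$ over $|x|\le9$ with $|\sigma(0)-1|\le1/10$ and $|\nabla\sigma|\le1/5$. The symbol $\partial$ includes time derivatives. Spacetime norms are taken over $-1\le t\le4$.

### Energy bounds

The usual $H^1$ energy estimates hold for $L$ and $L^T$, because multiplication maps $L^r(\mathbb R^2)\times H^1(\mathbb R^2)$ into $L^2$. By duality,
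$$\|G\partial k\|_{L^2(\text{slice})}\lesssim\|k\|_{L^1_tL^2_x},\qquad \|Gk\|_{L^2}\lesssim\|k\|_{L^{6/5}} .$$
The moment conditions give $f=\partial_\alpha\partial_\beta\Phi^{\alpha\beta}$. Here $\Phi=\lambda\Phi_1(\lambda\,\cdot)$, with $\Phi_1\in C_c^\infty(B_{1/20})$ fixed. Since $\|\partial^j\Phi\|_{L^1L^2}\lesssim\lambda^{j-1}$, we obtain
$$\|\varphi\|_{L^2(\text{slice})}\lesssim1,\qquad\|\partial\varphi\|_{L^2(\text{slice})}\lesssim\lambda,\qquad\|\varphi-\varphi_0\|_{H^1}\lesssim\varepsilon\lambda^2. \tag{5}$$
The last bound uses $L(\varphi-\varphi_0)=-(L-L_0)\varphi_0$.

Let $L_1=L-Z$, and let $\varphi_1$ be the forward solution of $L_1\varphi_1=f$. It also satisfies (5). The operator $L_1^T=\partial\gamma\partial-B^T\partial$ satisfies $H^2$ energy estimates, by differentiating the equation once and using (2). Solving $L_1^Tu=k$ backwards, we get
$$|\langle\varphi_1,k\rangle|=|\langle\Phi,\partial^2u\rangle|\lesssim\lambda^{-1}\|k\|_{H^1} \tag{6}$$
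for smooth $k$ vanishing near $t=4$.

**Lemma 7.** *Let $\Sigma$ be the plane $t=4$ or a slice of the second kind. Then*
$$\int_{\text{below }\Sigma}\Gamma^{3/4}|\partial\varphi_1|^2+\int_\Sigma\Gamma^{3/4}|\partial\varphi_1|^2\lesssim\lambda^{15/8}.$$

*Proof.* Write $u=\varphi_1$. Inside the cone, (3) gives
$$t\,g\big(\nabla(\Gamma t^{-1/2}),\nabla(\Gamma t^{-1/2})\big)=-4\Gamma+2\Gamma\frac{St}{t}+\frac{\Gamma^2g^{00}}{4t^2}<0,$$
and $S(\Gamma t^{-1/2})>0$. So $\Gamma t^{-1/2}$ increases along forward causal curves. On $\operatorname{supp}f$ it is $\gtrsim\lambda^{-3/2}$. Hence $\Gamma\gtrsim\lambda^{-3/2}t^{1/2}\gtrsim\lambda^{-2}$ on $\operatorname{supp}u$, and by (5),
$$\Gamma^{-1/4}\lesssim\lambda^{1/2}\ \text{ on }\operatorname{supp}u,\qquad\int\Gamma^{-5/4}|u|^2\lesssim\lambda^{15/8}. \tag{7}$$

Let $Q=du\otimes du-\frac12g\,g^{-1}(du,du)$, summed over components, and put
$$\mathcal J=\Gamma^{-1/4}\big(Q(S,\cdot)+\tfrac12u\cdot du\big).$$
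Using $\operatorname{tr}Q=-\frac12g^{-1}(du,du)$ and (3), we find
$$\operatorname{div}\mathcal J=\tfrac12\Gamma^{-5/4}\big(Q(S,S)+\tfrac12u\cdot Su\big)+\Gamma^{-1/4}\big(Q^{\alpha\beta}\Pi_{\alpha\beta}+\Box_gu\cdot(Su+\tfrac12u)\big).$$
The divergence theorem gives $\int\operatorname{div}\mathcal J+\int_\Sigma\mathcal J(n)=0$, where $n$ is now the unit normal in the direction of increasing $t$.

In an orthonormal frame $E_j$ with $E_0=S/\sqrt\Gamma$, we have $Q(S,S)=\frac12\Gamma\sum|E_ju|^2$. The coordinate vectors have components $O(\Gamma^{-1/2})$ in this frame. Also, $S-c\Gamma n$ is forward causal for a small absolute $c>0$. Thus
$$Q(S,S)\gtrsim|Su|^2+\Gamma^2|\partial u|^2,\qquad Q(S,n)\gtrsim\Gamma|\partial u|^2 .$$

If $e'$ is a unit vector orthogonal to $S$, then $e''=e'-(e't/St)S$ is tangent to $t=\text{const}$ and has length at most one. Therefore $\Pi(e',e')=\Pi(e'',e'')=O(\varepsilon)$. It follows that $|Q^{\alpha\beta}\Pi_{\alpha\beta}|\lesssim\varepsilon Q(S,S)/\Gamma$, so this term is absorbed by the positive one.

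The equation gives $|\Box_gu|\lesssim|f|+\varepsilon|\partial u|+|\partial B||u|$. The term $\varepsilon\Gamma^{-1/4}|\partial u||Su|$ is also absorbed. By Cauchy–Schwarz and (7), the term $\Gamma^{-5/4}u\cdot Su$ is absorbed at the cost of $O(\lambda^{15/8})$.

By (5) and (7), the remaining terms are at most a constant times
$$\lambda^{1/2}\Big(\int\big(|f|+|\partial B||u|\big)\big(|Su|+|u|\big)+\int|u||\partial u|+\int_\Sigma|u||\partial u|\Big)\lesssim\lambda^{3/2+3/r}.$$
Here we used $\|f\|_{L^1L^2}\lesssim\lambda$, the bound $|S|\lesssim\lambda^{-1}$ on $\operatorname{supp}f$, and $\|u\|_6\lesssim\lambda$, together with Hölder's inequality
$$\|ku\|_2\le\|k\|_r\|u\|_2^{1-3/r}\|u\|_6^{3/r}. \tag{8}$$
This proves the lemma. ∎

**Lemma 8.** *Let $\kappa=\lambda^{-\delta}$. On $t\le3$,*
$$\|\varphi\|_{L^{3/2}}+\|\varphi\|_{L^2(\Gamma\ge\kappa)}\lesssim\lambda^{-1/144}\le\kappa^{11}.$$
*The same holds for $\varphi_1$.*

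*Proof.* Put $\kappa_0=\lambda^{-1/24}\le\kappa$. Let $\zeta$ be a cutoff equal to one on $\{\Gamma\ge\kappa_0,\ t\le3\}$, supported in $\{\Gamma\ge\kappa_0/2,\ t<4\}$, with $|\partial\zeta|\lesssim\kappa_0^{-1}$. Apply (6) with $k=\zeta^2\varphi_1$ and use Lemma 7:
$$\|\zeta\varphi_1\|_2^2\lesssim\lambda^{-1}\big(\kappa_0^{-3/8}\lambda^{15/16}+\kappa_0^{-1}\big)\lesssim\kappa_0 .$$
The shell $\{0\le\Gamma\le\kappa_0,\ 0\le t\le3\}$ has measure $O(\kappa_0)$, as one sees in normal coordinates. So $\|\varphi_1\|_{3/2}\lesssim\kappa_0^{1/6}=\lambda^{-1/144}$ on $t\le3$. Finally, $\varphi-\varphi_1=-G(Z\varphi_1)$, and hence on $t\le3$,
$$\|\varphi-\varphi_1\|_2\lesssim\|Z\|_6\|\varphi_1\|_{3/2}\lesssim\lambda^{-1/144}.\qquad ∎$$

## 5. Proof of Proposition 6

For bounded $\lambda$ the claim follows from (5), so assume that $\lambda$ is large. Let $\chi(t)$ equal one for $t\le2$ and zero for $t\ge3$. Put
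$$u=\chi\varphi,\qquad u_0=\chi\varphi_0,\qquad w=u-u_0 .$$
Then $Lu=f+f'$ and $L_0u_0=f+f_0'$, where $f',f_0'$ are supported in $t\ge2$. By (5),
$$\|w\|_2+\|f'-f_0'\|_2\lesssim\varepsilon\lambda^2,\qquad\|u_0\|_2\lesssim1,\qquad\|f+f_0'\|_2\lesssim\lambda^{3/2}. \tag{9}$$

In this section $D=-i\partial_z$. The main step is the following.

**Claim.** *There is a small constant $a>0$ with the following property. Let $\frac12\le|\xi_0|\le2$, and fix $b\in C_c^\infty(B(\xi_0,a))$. If $\kappa^{-2}\le\nu\le\lambda^2$ and $z_1=(t_1,x_1)$ is within $1/20$ of $(1,0,0)$, then*
$$|b(D/\nu)w(z_1)|\lesssim\varepsilon\kappa^{1/4}. \tag{10}$$

We choose $a$ first. We then take $\varepsilon$ small, and $\lambda$ so large that $a\nu\ge\kappa^{-1}$. In Steps 1 and 2 the constants do not depend on $a$.

### Step 1. Weights

Call $\xi_0$ *nearly null* if $g_0^{-1}\xi_0=\vartheta(1,\theta)$ with $\big||\theta|-1\big|\le1/100$. In that case $|\vartheta|\approx1$. Otherwise $|g_0^{-1}(\xi_0,\xi_0)|\gtrsim1$, and we set $\theta=(1,0)$. Define
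$$\ell=\partial_t+\theta\cdot\partial_x,\qquad y=x-(t-1)\theta,\qquad\mathcal T=\{|y|\le\tfrac14,\ -1\le t\le\tfrac32\}.$$
The supports of $f,f',f_0'$ are at distance at least $1/4$ from the tube $\mathcal T$. On $\mathcal T$, (3) gives the transversality
$$\ell\Gamma=2\big(1-(t-1)(|\theta|^2-1)-y\cdot\theta\big)+O(\varepsilon)\ge1. \tag{11}$$

Cut off $\Gamma$ outside $B_{10}$, so that it has bounded gradient on $\mathbb R^3$. Choose smooth functions with values in $[0,1]$ as follows.

- $\zeta_1(y)$ vanishes for $|y|\le1/5$ and equals one for $|y|\ge1/4$.
- $\zeta_2(t)$ is nondecreasing, vanishes for $t\le5/4$, and equals one for $t\ge3/2$.

With $\langle s\rangle=(1+s^2)^{1/2}$, set
$$\Theta=\log\lambda\,\big(\eta(2+\arctan t)+100\zeta_1(y)+100\zeta_2(t)\big)+\arctan(\Gamma/\kappa)+\arctan\big(a\nu(t-t_1)\big),$$
$$H=\log\lambda+\kappa^{-1}\langle\Gamma/\kappa\rangle^{-2}+a\nu\langle a\nu(t-t_1)\rangle^{-2},$$
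$$\|v\|_\pm=\|e^{-\Theta/2}H^{\pm1/2}v\|_{L^2(\mathbb R^3)} .$$
By (11) and $\ell y=0$,
$$e^{-\Theta}\lesssim1,\qquad|\partial\Theta|\lesssim H\lesssim\nu,\qquad\ell\Theta\gtrsim H\ \text{ on }\mathcal T. \tag{12}$$

Both weights $\omega_\pm=e^{-\Theta/2}H^{\pm1/2}$ satisfy
$$\omega_\pm(z)\lesssim\omega_\pm(z')\,(1+a\nu|z-z'|)^{C_1} \tag{13}$$
with an absolute constant $C_1$. For $H$ this follows from $a\nu\ge\kappa^{-1}$. For $e^{-\Theta}$, note that the last two terms of $\Theta$ are bounded, and that $\log\lambda\cdot\min(s,1)\le\delta^{-1}\log(1+s/\kappa)$ for $s\ge0$.

By (13) and Young's inequality, convolution with $(a\nu)^3k(a\nu\,\cdot)$ is bounded in both norms for any Schwartz function $k$. Call a Schwartz function $v$ *localized* if $\hat v$ is supported in $B(\nu\xi_0,3a\nu)$. For such $v$,
$$\|(\partial-i\nu\xi_0)v\|_\pm\lesssim a\nu\|v\|_\pm. \tag{14}$$

### Step 2. A weighted estimate

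Let $\mathcal L=\partial_\alpha\gamma^{\alpha\beta}\partial_\beta$. If $a$ and $\varepsilon$ are small, every localized $v$ satisfies
$$\nu\|v\|_+\lesssim\|\mathcal Lv\|_-+\lambda^3\|e^{-\Theta/2}v\|_{L^2(\mathcal T^c)}. \tag{15}$$
The same holds with $L_0$ in place of $\mathcal L$, by the same proof.

Suppose first that $\xi_0$ is nearly null. Since $\gamma$ is real and symmetric, integration by parts and (14) give
$$\operatorname{Im}\int e^{-\Theta}\bar v\cdot\mathcal Lv=\int e^{-\Theta}\gamma^{\alpha\beta}\partial_\alpha\Theta\,\operatorname{Im}(\bar v\cdot\partial_\beta v)=\nu\vartheta\int e^{-\Theta}(\ell\Theta)|v|^2+O\big((a+\varepsilon)\nu\|v\|_+^2\big).$$
The left side has modulus at most $\|v\|_+\|\mathcal Lv\|_-$. Now (15) follows from (12) and $\nu H^{1/2}\lesssim\lambda^3$.

If $\xi_0$ is not nearly null, (14) gives
$$\|\mathcal Lv+\nu^2g_0^{-1}(\xi_0,\xi_0)v\|_-\lesssim(a+\varepsilon)\nu^2\|v\|_- .$$
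Hence $\nu\|v\|_+\lesssim\nu^2\|v\|_-\lesssim\|\mathcal Lv\|_-$.

We now fix $a$ and allow constants to depend on it.

### Step 3. A frequency cutoff and its commutator

Let $\mu$ be smooth with values in $[0,1]$, zero on $B(\xi_0,a)$, and one outside $B(\xi_0,2a)$. Let $\chi_0\in C_c^\infty(B(\xi_0,3a))$ equal one on $B(\xi_0,2a)$. Put
$$m=\chi_0\lambda^{-100\mu},\qquad \mathcal M=m(D/\nu).$$
This choice makes the derivative of $m$ essentially a multiple of $m$:
$$\partial m=-100\log\lambda\,(\partial\mu)\,m+\lambda^{-100}\partial\chi_0. \tag{16}$$
Each derivative of $m$ is bounded by a power of $\log\lambda$. So the kernel $k$ of $\mathcal M$ satisfies, for all $j,l$,
$$|\partial^jk(z)|\le C_{j,l}\,\lambda^\eta\nu^{3+j}(1+\nu|z|)^{-l}. \tag{17}$$

Write
$$(L-L_0)u=\partial_\alpha\partial_\beta(h^{\alpha\beta}u)+\partial_\alpha(B_1^\alpha u)+Zu,\qquad B_1^\alpha=B^\alpha-\partial_\beta h^{\alpha\beta}.$$
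Apply $\mathcal M$ and move the derivatives onto $k$. By (2) and Morrey's inequality,
$$h(z')=h(z)-(z-z')\cdot\partial h(z)+O(\varepsilon|z-z'|^{2-3/r}),\qquad B_1(z')=B_1(z)+O(\varepsilon|z-z'|^{1-3/r}).$$
The Taylor polynomials contribute
$$h^{\alpha\beta}\partial_\alpha\partial_\beta\mathcal Mu+B_1^\alpha\partial_\alpha\mathcal Mu-\partial_jh^{\alpha\beta}\,(z^j\partial_\alpha\partial_\beta k)*u .$$
By (16), the Fourier transform of $z^j\partial_\alpha\partial_\beta k$ has the form
$$\nu\big[(b_1+b_2\log\lambda)\,m+\lambda^{-100}b_3\big](\xi/\nu),$$
with fixed $b_1,b_2,b_3\in C_c^\infty$. Consequently
$$\mathcal M(L-L_0)u=(\mathcal L-L_0+T)\mathcal Mu+R. \tag{18}$$
Here $T$ is a linear operator collecting the first-order terms, and $R$ collects the Taylor remainders, the $b_3$ term and $\mathcal M(Zu)$.

Since $H\ge\log\lambda$, every localized $v$ satisfies
$$\|Tv\|_-\lesssim\varepsilon\nu\log\lambda\,\|v\|_-\le\varepsilon\nu\|v\|_+. \tag{19}$$
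By (17), for every $l$,
$$|R|\le C_l\,\lambda^\eta\,\nu^3(1+\nu|\cdot|)^{-l}*\big((\varepsilon\nu^{3/r}+|Z|)|u|\big).$$

We now use the concentration of $u$. On $\{0\le\Gamma\le\kappa\}$ we have $H\ge\kappa^{-1}/2$. So (5) and Lemma 8 give
$$\|H^{-1/2}u\|_2\lesssim\kappa^{1/2},\qquad\|H^{-1/2}u\|_6\lesssim\lambda .$$
Using (13), (8), $\nu\le\lambda^2$ and $6/r=\eta$, we conclude that
$$\|R\|_-\lesssim\varepsilon\lambda^{2\eta}\kappa^{1/2}. \tag{20}$$

### Step 4. Proof of the Claim

Outside $\mathcal T$, either $e^{-\Theta}\lesssim\lambda^{-100}$ or $t<-1$. So (17) and $\nu\ge\lambda^{2\delta}$ show that any $F_1\in L^2$ supported in $t\ge0$ satisfies
$$\|e^{-\Theta/2}\mathcal MF_1\|_{L^2(\mathcal T^c)}\lesssim\lambda^{-50}\|F_1\|_2. \tag{21}$$
If the support is also at distance at least $1/4$ from $\mathcal T$, this bound holds on all of $\mathbb R^3$.

The function $v_0=\mathcal Mu_0$ solves $L_0v_0=\mathcal M(f+f_0')$. By (15), (9) and (21),
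$$\nu\|v_0\|_+\lesssim\lambda^{-47}.$$

Let $v=\mathcal Mw$. Applying (18) to $L_0w+(L-L_0)u=f'-f_0'$ gives
$$\mathcal Lv=-Tv-R-(\mathcal L-L_0+T)v_0+\mathcal M(f'-f_0').$$
The third term has $\|\cdot\|_-$ norm $\lesssim\varepsilon\nu^2\|v_0\|_+\lesssim\varepsilon\lambda^{-45}$. By (9) and (21), the fourth term and the last term of (15) are also $O(\varepsilon\lambda^{-45})$. Thus (15), (19) and (20) yield
$$\nu\|v\|_+\lesssim\varepsilon\nu\|v\|_++\varepsilon\lambda^{2\eta}\kappa^{1/2}.$$
The first term on the right is absorbed.

Since $m=1$ on $\operatorname{supp}b$, we have $b(D/\nu)w=b(D/\nu)v$. At $z_1$ we have $e^{-\Theta}\gtrsim\lambda^{-3\eta}$ and $H\ge a\nu$. Cauchy–Schwarz and (13) give
$$|b(D/\nu)v(z_1)|\lesssim\nu^{3/2}\omega_+(z_1)^{-1}\|v\|_+\lesssim\varepsilon\lambda^{4\eta}\kappa^{1/2}\le\varepsilon\kappa^{1/4}.$$
This proves (10).

### Step 5. Summing the frequencies

Let $\chi_1\in C_c^\infty(B_2)$ equal one on $B_1$, and put $\nu_0=\kappa^{-2}$. Split $w$ into $\chi_1(D/\nu_0)w$, dyadic pieces with $\nu_0<\nu\le\lambda^2$, and a remainder with frequencies at least $\lambda^2/2$.

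Each of the $O(\log\lambda)$ dyadic pieces is a sum of a fixed number of terms covered by (10). The remainder, paired with $\psi_{\lambda'}(q-\cdot)$, contributes $O(\varepsilon\lambda^{-1})$, by (9) and the rapid decay of $\hat\psi$.

For the low frequencies, let $k_0$ be the kernel of $\chi_1(D/\nu_0)$. Solve $L_0\Psi=\chi(t)k_0(z_1-\cdot)$ with $\Psi=0$ for $t\ge3$. The flat Poisson formula gives $\|\Psi\|_{C^2(0\le t\le3)}\lesssim\nu_0^5$. Integrating by parts and using (2) and Lemma 8,
$$|\chi_1(D/\nu_0)w(z_1)|=\Big|\int\Psi\,(L-L_0)\varphi\Big|\lesssim\varepsilon\nu_0^5\|\varphi\|_{L^{3/2}(t\le3)}\lesssim\varepsilon\kappa .$$

The total is $O(\varepsilon\kappa^{1/4}\log\lambda)$, which is $O(\varepsilon\lambda^{-\delta/5})$. This proves Proposition 6, and hence Theorem 2. ∎

## 6. Proof of Theorem 3

Constants may now depend on $\Lambda$. Scale so that $\tau=1$, and normalize the bracket in Theorem 3 to be at most one. Apply Lemma 5 without a boost. Since the Christoffel symbols are bounded, $\Sigma'$ contains a slice $t=\sigma(x)$ with $|\nabla^2\sigma|\lesssim1$.

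The energy estimate on $\mathcal D$ and Sobolev's inequality give $\|\phi\|_{L^6(\mathcal D)}\lesssim1$. So
$$L_1^T\phi=|\det g|^{1/2}F-Z^T\phi$$
is $O(1)$ in $L^3(\mathcal D)$.

Put $\mathbf n=d(t-\sigma)$ and $\mathcal N=\mathbf n_\alpha\gamma^{\alpha\beta}\partial_\beta$. Green's formula reads
$$\langle\phi,f\rangle=\int_{\mathcal D}\varphi_1\cdot L_1^T\phi+\mathcal B(d_0,d_1),\qquad\mathcal B(d_0,d_1)=\int_{\Sigma'}(d_0\cdot\mathcal N\varphi_1-d_1\cdot\varphi_1)\,dx,$$
where $d_0=\phi$ and $d_1=\mathcal N\phi-(\mathbf n_\alpha B^\alpha)^T\phi$ on $\Sigma'$. The integral over $\mathcal D$ is $O(\lambda^{-1/144})$ by Lemma 8.

On $\Sigma'$, the function $\varphi_1$ is supported in $|x|\le4$. We may therefore cut off $d_0,d_1$ between $|x|=5$ and $|x|=6$. Then $\|d_0\|_{C^1}+\|d_1\|_\infty\lesssim1$.

With $\kappa_0=\lambda^{-1/24}$, the set $\Sigma'\cap\{0\le\Gamma\le\kappa_0\}$ has area $O(\kappa_0)$. So (5) and Lemma 7 give
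$$\|\partial\varphi_1\|_{L^1(\Sigma')}\lesssim\lambda\kappa_0^{1/2}+\kappa_0^{-3/8}\lambda^{15/16}\lesssim\lambda^{1-1/48}.$$

Let $\tilde d_0,\tilde d_1$ be mollifications of $d_0,d_1$ in $x$ at scale $1/\nu$, where $\nu=\lambda^{1-1/96}$. Then $d_0-\tilde d_0=O(1/\nu)$, and $d_1-\tilde d_1$ is the divergence of a field of size $O(1/\nu)$. One integration by parts gives
$$|\mathcal B(d_0-\tilde d_0,\,d_1-\tilde d_1)|\lesssim\nu^{-1}\lambda^{1-1/48}=\lambda^{-1/96}.$$

The pair $(\tilde d_0,\tilde d_1)$ is $O(\nu)$ in $H^2\times H^1$. Let $\tilde u$ solve $L_1^T\tilde u=0$ with these data. Since $\nabla\sigma$ is uniformly Lipschitz, the $H^2$ energy estimate gives
$$|\mathcal B(\tilde d_0,\tilde d_1)|=|\langle\partial^2\tilde u,\Phi\rangle|\lesssim\nu/\lambda=\lambda^{-1/96}.$$

Thus $\big|\int\phi\,(\psi_{2\lambda}-\psi_\lambda)\big|\lesssim\lambda^{-1/144}$. Also $\big|\int\phi\,\psi_1\big|\lesssim1$. Summing over dyadic $\lambda$ gives $|\phi(p)|\lesssim1$. ∎
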